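\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\law}{\mathcal L}
\newcommand{\ip}[1]{\langle\theta,#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{A Cram\'er--Raikov Theorem for Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

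\begin{document}\sloppy
\maketitle

\begin{abstract}
\noindent We describe all independent components of a symmetric $\alpha$-stable process, $0<\alpha<2$, with no assumption on their laws, provided that the underlying Poisson points can be counted from a sample path. Every component is then infinitely divisible. We determine exactly when this conclusion holds for processes with independent increments, for harmonizable processes, and for a large class of moving averages. We also construct a stationary stable sequence whose only stationary components are its own multiples, up to an additive constant.
\end{abstract}

\section{Introduction}

A real process $X=\{X_t\}_{t\in T}$ is \emph{symmetric $\alpha$-stable} (S$\alpha$S) if each finite linear combination of the $X_t$ has a characteristic function of the form $\exp(-\sigma^\alpha|\tau|^\alpha)$, $\sigma\ge0$. Throughout, $0<\alpha<2$. We study the equation
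\begin{equation}\label{eq:dec}
X\eqd X^{(1)}+\cdots+X^{(n)},
\end{equation}
where the processes on the right are independent and $\eqd$ refers to finite-dimensional distributions. Each $X^{(k)}$ is called a \emph{component} of $X$. Nothing is assumed about its law.

Wang, Stoev and Roy \cite[Theorem 1.1]{WSR} solved \eqref{eq:dec} under the assumption that the components are S$\alpha$S. If $X$ has spectral functions $f_t$, the solutions have spectral functions $r_kf_t$ with $\sum_k|r_k|^\alpha=1$. If the components are only assumed to be infinitely divisible (ID), the problem amounts to splitting a L\'evy measure; see Maruyama \cite{Mar} and Rosi\'nski \cite{Ros18} for L\'evy measures of processes. In this way E.~Roy \cite{Roy} related the stationary ID components of a stationary stable process to the Maharam extension of its flow.

With no assumption on the components, L\'evy measures are not available, and the problem belongs to the arithmetic of probability laws (Linnik and Ostrovskii \cite{LO}). By the theorems of Cram\'er and Raikov, Gaussian and Poisson laws have only ID components. Ostrovskii proved the same for compound Poisson laws with jumps in an interval $[a,2a]$, $a>0$. Fel'dman \cite{Fel} proved it on locally compact abelian groups for L\'evy measures of small total mass with mutually singular convolution powers. Non-Gaussian stable laws on the line, however, are classical examples of laws with components that are not ID. We show that many stable \emph{processes} behave like the Poisson law, although their non-degenerate finite-dimensional marginals never do.

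Let $T$ be any set, let $(S,\mu)$ be a $\sigma$-finite standard measure space, and let $\{f_t\}_{t\in T}\subset L^\alpha(S,\mu)$ be real functions. We assume full support: countably many of the sets $\{f_t\ne0\}$ cover $S$ modulo $\mu$. Let $N$ be a Poisson process on $E=S\times(\R\setminus\{0\})$ with intensity
\[
\Lambda(\d s,\d u)=c_\alpha|u|^{-1-\alpha}\mu(\d s)\,\d u,\qquad c_\alpha^{-1}=\int_\R(1-\cos u)|u|^{-1-\alpha}\d u .
\]
Then $M(g)=\lim_{\varepsilon\downarrow0}\int_{|ug(s)|>\varepsilon}ug(s)\,N(\d s,\d u)$ is the integral of $g\in L^\alpha$ against an S$\alpha$S random measure with control measure $\mu$. We consider
\begin{equation}\label{eq:rep}
X_t=M(f_t),\qquad t\in T .
\end{equation}
This covers, in law, all S$\alpha$S processes that are separable in probability \cite{ST}. A random variable is \emph{determined by $X$} if it is almost surely equal to a $\sigma(X)$-measurable one.

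\begin{definition}
An S$\alpha$S process is \emph{resolvable} if, in some representation \eqref{eq:rep}, there is a partition of $E$ into sets $A_1,A_2,\dots$ of finite $\Lambda$-measure such that each count $N(A_m)$ is determined by $X$.
\end{definition}

Only the numbers of points have to be recovered, and not their positions.

Put $x_t(s,u)=uf_t(s)$ and $\calG=\sigma\{x_t,\ t\in T\}$. For finitely supported $\theta\in\R^T$ write $\ip y=\sum_t\theta_ty_t$. Given a bounded measurable $p:E\to[0,\infty)$, let $X^p$ be the ID process with
\begin{equation}\label{eq:Xp}
\E e^{i\ip{X^p}}=\exp\int_E\Big(e^{i\ip x}-1-i\sum_t\theta_tx_t\ind_{\{|x_t|\le1\}}\Big)\,p\,\d\Lambda .
\end{equation}
When $p\le1$, this is the compensated sum obtained by keeping each point $(s,u)$ of $N$ with probability $p(s,u)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a resolvable S$\alpha$S process, with any representation \eqref{eq:rep}. Let $X^{(1)},\dots,X^{(n)}$ be arbitrary independent real processes indexed by $T$.
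\begin{itemize}
\item[(i)] Relation \eqref{eq:dec} holds if and only if
\[
X^{(k)}\eqd X^{p_k}+b_k,\qquad k=1,\dots,n,
\]
for measurable $p_k:E\to[0,1]$ with $\sum_kp_k=1$ almost everywhere and non-random $b_k\in\R^T$ with $\sum_kb_k=0$. In particular, every component of $X$ is infinitely divisible.
\item[(ii)] The $p_k$ can be taken $\calG$-measurable, and then $b_k$ is unique and $p_k$ is unique modulo $\Lambda$. With this choice, $X^{(k)}$ is S$\alpha$S if and only if $b_k=0$ and $p_k(s,u)$ does not depend on $u$.
\item[(iii)] If the $X^{(k)}$ are assumed to be ID, then (i) and (ii) hold without resolvability.
\end{itemize}
\end{theorem}

The decompositions of \cite{WSR} are the case $p_k(s,u)=|r_k(s)|^\alpha$. Part (iii) is a routine consequence of the L\'evy--Khintchine formula. The new assertion is that infinite divisibility is automatic.

For the main classes of stable processes the hypothesis can be checked, and it is sharp. We prove that resolvability is \emph{equivalent} to the infinite divisibility of all components in each of the following cases.
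\begin{itemize}
\item Processes with independent increments. Both properties hold exactly when the process is stochastically continuous.
\item Harmonizable processes. Both hold exactly when the control measure has no atoms.
\item Moving averages on $\R^d$ whose spectrum $\{\hat f\ne0\}$ is a union of balls of a common radius, under an integrability condition on the kernel $f$ when $\alpha<1$. Both hold exactly when the spectrum is unbounded.
\end{itemize}
We do not obtain a necessary and sufficient condition for general S$\alpha$S processes, but we rule out the two natural candidates. The absence of a finite-dimensional part is necessary and not sufficient (Remark~\ref{rem:notsuff}). Resolvability is sufficient and not necessary (Example~\ref{ex:notnec}).

Section~\ref{sec:res} treats the three classes above, and Section~\ref{sec:stat} treats stationary components. Components that are not ID are constructed in Section~\ref{sec:non}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which does not depend on Sections~\ref{sec:res}--\ref{sec:non}.

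\section{Resolvable S$\alpha$S Processes}\label{sec:res}

Extend $M$ to complex functions by linearity, and let $\calH$ be the set of complex $g\in L^\alpha(S,\mu)$ such that $M(g)$ is determined by $X$. This is a closed subspace. It contains the $f_t$ and is closed under taking real parts.

\begin{lemma}\label{lem:phase}
Let $g\in L^\alpha(S,\mu)$ be complex and non-zero almost everywhere. Let $F_1,F_2,\dots$ be finite families of unimodular measurable functions with $\Re(g\chi)\in\calH$ for all $\chi\in\bigcup_nF_n$. Suppose that for all $r\ge1$ and $k\in\Z^r\setminus\{0\}$,
\begin{equation}\label{eq:weyl}
\frac1{|F_n|}\sum_{\chi\in F_n}\chi(s_1)^{k_1}\cdots\chi(s_r)^{k_r}\longrightarrow0\qquad\mu^{\otimes r}\text{-almost everywhere.}
\end{equation}
Then $X$ is resolvable.
\end{lemma}

\begin{proof}
As $(s_j,u_j)$ runs over the points of $N$, the numbers $a_j=|u_jg(s_j)|$ form a Poisson process with intensity proportional to $a^{-1-\alpha}\d a$. We may thus order them as $a_1>a_2>\cdots$, and $\sum_ja_j^2<\infty$. For $\varepsilon>0$,
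\[
M(\Re(g\chi))=\sum_{a_j>\varepsilon}u_j\Re\big(g(s_j)\chi(s_j)\big)+R,\qquad \E R^2\le C\varepsilon^{2-\alpha},
\]
with $C$ independent of $\chi$. Given their number, the locations $s_j$ with $a_j>\varepsilon$ have an absolutely continuous joint law. By \eqref{eq:weyl} and Weyl's criterion, the vectors $(\chi(s_j))_{a_j>\varepsilon}$, $\chi\in F_n$, almost surely become uniformly distributed on the torus. Letting $n\to\infty$ and then $\varepsilon\to0$, we get
\[
\frac1{|F_n|}\sum_{\chi\in F_n}e^{i\tau M(\Re(g\chi))}\longrightarrow\prod_jJ_0(\tau a_j)\quad\text{in }L^1(\P),\qquad\tau\in\R,
\]
where $J_0(y)=(2\pi)^{-1}\int_0^{2\pi}e^{iy\cos\omega}\d\omega$. Hence $X$ determines the product, as a continuous function of $\tau$. Its first positive zero is $\zeta/a_1$, where $\zeta$ is the first positive zero of $J_0$. Dividing by $J_0(\tau a_1)$ and repeating, we recover every $a_j$. So $X$ determines the counts of the sets $\{2^m<|ug(s)|\le2^{m+1}\}$, $m\in\Z$.
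\end{proof}

We say that $X$ has a \emph{finite-dimensional part} if the restrictions of the $f_t$ to some set of positive measure span a finite-dimensional space. By Corollary~\ref{cor:fd} below, such a process has a component that is not ID.

\begin{corollary}\label{cor:classes}
In each case below, the stated condition is equivalent both to the resolvability of $X$ and to the infinite divisibility of all its components.
\begin{itemize}
\item[(a)] The span of $\{f_t\}$ is dense in $L^\alpha(S,\mu)$. The condition is that $\mu$ has no atoms.
\item[(b)] $T=\R_+$, $X_0=0$ and $X$ has independent increments. The condition is that $X$ is stochastically continuous.
\item[(c)] $T=\R^d$ or $\Z^d$ and $X$ is harmonizable: $f_t(\xi,\omega)=\cos(t\cdot\xi+\omega)$ and $\mu=\sigma(\d\xi)\,\d\omega$, where $\omega\in[0,2\pi)$ and $\sigma$ is a finite measure on $\R^d$ or $[-\pi,\pi)^d$, respectively. The condition is that $\sigma$ has no atoms.
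\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:fd}, it suffices to show that $X$ is resolvable when the condition holds, and has a finite-dimensional part when it fails.

(a) An atom gives a finite-dimensional part. If there is none, apply Lemma~\ref{lem:phase} with any positive $g\in L^\alpha$ and $F_n=\{e^{il\vartheta}:1\le l\le n\}$, where $\vartheta:S\to\R$ is a measurable injection. Condition \eqref{eq:weyl} holds because $\sum_jk_j\vartheta(s_j)\notin2\pi\Z$ almost everywhere.

(b) Let $m(t)$ be the $\alpha$-th power of the scale of $X_t$. We may take $f_t=\ind_{(0,m(t))}$ on $S=(0,\sup m)$, with Lebesgue measure. Stochastic continuity means that $m$ is continuous, and then (a) applies. Otherwise the range of $m$ omits a subinterval of $S$, on which every $f_t$ is constant.

(c) Over an atom of $\sigma$, the $f_t$ lie in the span of $\cos\omega$ and $\sin\omega$. If there is no atom, then $\sum_jk_j\xi_j\notin2\pi\Z^d$ almost everywhere. Lemma~\ref{lem:phase} then applies with $g=e^{i\omega}$ and $F_n=\{e^{it\cdot\xi}:t\in\{1,\dots,n\}^d\}$.
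\end{proof}

For instance, by (b) and \eqref{eq:Xp}, \emph{every} component of an S$\alpha$S L\'evy motion has independent increments. For S$\alpha$S components this is \cite[Corollary 2.1]{WSR}. The fact that time averages of a harmonizable process reveal its random amplitudes is familiar from the study of its non-ergodicity \cite{CHW,HS}. Lemma~\ref{lem:phase} is a variant of that idea, and we now apply it with averages over frequencies.

Let $S=T=\R^d$ with Lebesgue measure, let $0\ne f\in L^\alpha(\R^d)$, and consider the moving average $X_t=M(f(t+\cdot))$. With $Q_k=k+[0,1)^d$, assume that
\begin{equation}\label{eq:amalgam}
\sum_{k\in\Z^d}\|f\|_{L^1(Q_k)}^\alpha<\infty .
\end{equation}
This is automatic for $\alpha\ge1$. For $\alpha<1$ it implies $f\in L^1$. In all cases the Fourier transform $\hat f$ is a locally square integrable function, and we set $\Sigma=\{\hat f\ne0\}$. Statements about $\Sigma$ are understood modulo null sets.

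\begin{theorem}\label{thm:MA}
Let $X$ be a moving average satisfying \eqref{eq:amalgam}.
\begin{itemize}
\item[(i)] If $\Sigma$ contains infinitely many disjoint balls of the same radius, then $X$ is resolvable.
\item[(ii)] If $\Sigma$ is bounded, then $X$ has a component with exactly two possible paths. It also has a stationary component that is not ID.
\end{itemize}
In particular, if $\Sigma$ is a union of balls of a common radius, then all components of $X$ are ID if and only if $\Sigma$ is unbounded.
\end{theorem}

Part (ii) is proved in Section~\ref{sec:non}. Part (i) rests on the next lemma. Sauri \cite{Sau} recovered the noise of a L\'evy-driven moving average linearly, assuming that $\hat f$ has no zeros and that the integrands form a normed Orlicz space. We allow a null set of zeros and all $\alpha$, and our recovery is not linear. The argument is a hands-on version of the disjointness of i.i.d.\ and zero-entropy processes (see Furstenberg \cite{Fur}).

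\begin{lemma}\label{lem:wiener}
Let $B\subset\Sigma$ be an open ball. Then $\calH$ contains every Schwartz function $h$ with $\operatorname{supp}\hat h\subset B$.
\end{lemma}

\begin{proof}
Note that $\calH$ is translation invariant. After rescaling, we may assume $\overline B\subset(-\pi,\pi)^d$.

\emph{Step 1: $\psi*f\in\calH$ for every Schwartz function $\psi$.} By \eqref{eq:amalgam} and the decay of $\psi$,
\begin{equation}\label{eq:sup}
\sum_k\sup_{Q_k}\,(|\psi|*|f|)^\alpha<\infty .
\end{equation}
For $\alpha\ge1$, the function $\psi*f$ is a Bochner integral of translates of $f$. For $\alpha<1$, normalize $\|\psi\|_1=1$, take i.i.d.\ $\tau_i$ with density $|\psi|$, and put $g_n=n^{-1}\sum_{i\le n}(\psi/|\psi|)(\tau_i)f(\cdot-\tau_i)$. Jensen's inequality gives
\[
\E\|g_n-\psi*f\|_\alpha^\alpha\le\sum_k\big(\E\|g_n-\psi*f\|_{L^1(Q_k)}\big)^\alpha .
\]
Each term tends to $0$ by the law of large numbers in $L^1(Q_k)$, and \eqref{eq:sup} dominates the series. So $\psi*f$ lies in the closed span of the translates of $f$.

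\emph{Step 2: a convolution equation.} Choose a Schwartz function $\psi$ with $\{\hat\psi\ne0\}=B$. Choose also a smooth $2\pi\Z^d$-periodic function $\varrho$ whose zero set in $[-\pi,\pi]^d$ is $\overline B$. On this cube, expand
\[
\hat c(\xi):=\hat\psi(\xi)\hat f(\xi)+\varrho(\xi)=\sum_{l\in\Z^d}c_le^{-il\cdot\xi}.
\]
Then $\hat c\ne0$ almost everywhere. The coefficients of $\hat\psi\hat f$ are $(\psi*f)(l)$, so $c\in\ell^\alpha\subset\ell^2$ by \eqref{eq:sup}. Put $h_l=h(\cdot-l)$. The series $\sum_lc_lh_l$ converges in $L^\alpha$ and in $L^2$, and its Fourier transform is $\hat c\hat h=\hat h\hat\psi\hat f$. By Step 1 its sum belongs to $\calH$.

Let $N'$ be a copy of $N$ such that $N$ and $N'$ are conditionally i.i.d.\ given $X$, and let $M'$ be its random measure. The pair $(N,N')$ is stationary, and $M=M'$ on $\calH$. So $D_k=M(h_k)-M'(h_k)$ satisfies
\[
e^{(m)}_k:=\sum_{|l|\le m}c_lD_{k+l}\longrightarrow0\quad\text{in probability as }m\to\infty .
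\]
It suffices to prove $D_0=0$, since the conditional law of $M(h)$ given $X$ is then degenerate.

\emph{Step 3: $D$ is close to a subspace of small dimension.} Fix a small $\varepsilon>0$. Choose $\delta>0$ such that $\{|\hat c|\le2\delta\}$ has normalized measure less than $\varepsilon$. Let $\hat c_m$ be the partial sum of $\hat c$ over $|l|\le m$. Choose $m$ such that $\{|\hat c_m|\le\delta\}$ has normalized measure less than $2\varepsilon$, and $\P(|e_0^{(m)}|>\varepsilon\delta)<\varepsilon^2$.

Let $\Gamma=\{1,\dots,L\}^d$ and $n=L^d$, with $L$ large. On $\C^\Gamma$ define $(Cy)_k=\sum_{|l|\le m}c_ly_{k+l}$, with indices modulo $L$. This matrix is normal, and its eigenvalues are the values of $\hat c_m$ on a grid of mesh $2\pi/L$. The set $\{|\hat c_m|\le\delta\}$ is closed, so at most $2\varepsilon n$ eigenvalues have modulus at most $\delta$. Let $V$ be the span of their eigenvectors. Let $C^+$ equal $0$ on $V$ and $C^{-1}$ on $V^\perp$, so that $\|C^+\|\le1/\delta$.

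Write $D=(D_k)_{k\in\Gamma}$. We have $(CD)_k=e_k^{(m)}$ except at $o(n)$ boundary sites. By Markov's inequality, with probability at least $1-\varepsilon$ we have $|(CD)_k|\le\varepsilon\delta$ outside some set $I$ with $|I|\le2\varepsilon n$. On this event, $\Re D$ is within Euclidean distance $\varepsilon\sqrt n$ of the real subspace
\[
V_I=\Re\,(V+C^+\C^I),\qquad\dim V_I\le8\varepsilon n .
\]
Let $\mathcal K$ be the non-random family of all sets $\{k:y_k>a\}$ with $a\in\R$, $y\in V_I$ and $|I|\le2\varepsilon n$. For fixed $I$, these sets form a class of Vapnik--Chervonenkis dimension at most $8\varepsilon n+1$. The Sauer--Shelah lemma gives
\[
|\mathcal K|\le\sum_{i\le2\varepsilon n}\binom ni\sum_{j\le9\varepsilon n}\binom nj\le e^{\eta(\varepsilon)n},\qquad\text{where }\eta(\varepsilon)\to0\text{ as }\varepsilon\to0 .
\]

\emph{Step 4: independence.} Let $W$ be a centered function of the points of $N$ over a bounded subset of $\R^d$, with $|W|\le1$. Its translates $W_k$ form a finitely dependent field. Hoeffding's inequality, applied on sublattices, gives constants $\gamma,\gamma'>0$ depending only on $W$ such that
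\[
\P\Big(\Big|\sum_{k\in K}W_k\Big|>\beta n\Big)\le\gamma'e^{-\gamma\beta^2n},\qquad K\subset\Gamma,\ \beta>0 .
\]
Fix $\beta$, and take $\varepsilon$ with $\eta(\varepsilon)<\gamma\beta^2$. With probability tending to one, $|\sum_{k\in K}W_k|\le\beta n$ for all $K\in\mathcal K$.

Let $G(y)=\int\ind_{\{y>a\}}G'(a)\,\d a$ be a distribution function with bounded density. On the last event, $|\sum_kW_kG(y_k)|\le\beta n$ for every $y$ in every $V_I$. By Step 3 and stationarity,
\[
|\E\,WG(\Re D_0)|=\Big|\E\,\frac1n\sum_{k\in\Gamma}W_kG(\Re D_k)\Big|\le\beta+\varepsilon\|G'\|_\infty+\varepsilon+o(1).
\]
Let $L\to\infty$, then $\varepsilon\to0$, then $\beta\to0$. The left side is therefore zero for all $W$ and $G$, so $\Re D_0$ is independent of $N$. Now $\Re M'(h)=\Re M(h)-\Re D_0$ has the same law as $\Re M(h)$, whose characteristic function has no zeros. Hence $\Re D_0=0$. Replacing $h$ by $ih$ gives $D_0=0$.
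\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}(i)]
Let the balls have centers $\xi_1,\xi_2,\dots$ and radius $\delta$. Take a Schwartz function $g\ne0$ with $\operatorname{supp}\hat g\subset\{|\xi|<\delta\}$. It is real analytic, hence non-zero almost everywhere. Put $\chi_l(s)=e^{i\xi_l\cdot s}$. By Lemma~\ref{lem:wiener}, $g\chi_l\in\calH$.

The functions $g\chi_l$ have disjoint spectra, so the $\chi_l$ are orthogonal in $L^2(|g|^2\d s)$. By the strong law for bounded orthogonal sequences, $n^{-1}\sum_{l\le n}\chi_l(y)\to0$ for almost every $y$. Taking $y=\sum_jk_js_j$ gives \eqref{eq:weyl} for $F_n=\{\chi_1,\dots,\chi_n\}$, and Lemma~\ref{lem:phase} applies.
\end{proof}

\begin{example}
Under \eqref{eq:amalgam}, we have $\Sigma=\R^d$ if $f$ has compact support. The same holds if $d=1$ and $f$ vanishes on a half-line, by the uniqueness theorem for Hardy spaces. Thus all such finite-range or causal moving averages are resolvable.

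Linear fractional stable motion has $f_t(s)=\kappa(t-s)-\kappa(-s)$, with $\kappa\neq0$ homogeneous of degree $H-1/\alpha\ne0$ and $0<H<1$. Suppose $H>1/\alpha-1$, which is no restriction when $\alpha\ge1$. The unit increments form a moving average with kernel $\kappa(\cdot+1)-\kappa$, up to reflection. This kernel satisfies \eqref{eq:amalgam}, and its Fourier transform has modulus $c|e^{i\xi}-1|\,|\xi|^{1/\alpha-H-1}$ with $c>0$. So the motion is resolvable.
\end{example}

\section{Stationary Components and Extended Flows}\label{sec:stat}

Let $T=\Z^d$ or $\R^d$. Following Rosi\'nski \cite{Ros95}, consider a stationary process with
\begin{equation}\label{eq:flow}
f_t=\kappa_t\cdot f_0\circ\phi_t,\qquad\kappa_t=c_t\Big(\frac{\d\mu\circ\phi_t}{\d\mu}\Big)^{1/\alpha},
\end{equation}
where $\{\phi_t\}$ is a non-singular flow and $\{c_t\}$ is a $\pm1$-valued cocycle. The \emph{extended flow}
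\[
\widetilde\phi_t(s,u)=(\phi_t(s),\,u\kappa_t(s))
\]
is the Maharam extension with a sign included. It preserves $\Lambda$, and $x_{t+\tau}=x_t\circ\widetilde\phi_\tau$ almost everywhere. The representation is \emph{minimal} if the ratios $\ind_{\{f_{t'}\ne0\}}f_t/f_{t'}$ generate the $\sigma$-algebra of $S$ modulo $\mu$.

For $T=\Z$ and components assumed to be ID, the ergodicity criterion below is due to Roy \cite{Roy}. Theorem~\ref{thm:main} removes that assumption for resolvable processes.

\begin{theorem}\label{thm:stat}
Let $X$ be resolvable and given by \eqref{eq:flow}.
\begin{itemize}
\item[(i)] The stationary components of $X$ are exactly the processes $X^p+b$, where $b\in\R$ and $p:E\to[0,1]$ is $\widetilde\phi$-invariant modulo $\Lambda$.
\item[(ii)] If $\widetilde\phi$ is ergodic, every stationary component has the law of $cX+b$ for some $c\in[0,1]$ and $b\in\R$. For a minimal representation the converse also holds.
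\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:Xp} and the invariance of $\Lambda$, we have $\{X^p_{t+\tau}\}_{t\in T}\eqd X^{p\circ\widetilde\phi_{-\tau}}$. If $p$ is $\calG$-measurable, then so is $p\circ\widetilde\phi_{-\tau}$, modulo $\Lambda$. Part (i) now follows from Theorem~\ref{thm:main} and its uniqueness statement.

For constant $p$ we have $X^p\eqd p^{1/\alpha}X$, which gives the first claim of (ii). For a minimal representation, $\calG$ is the whole $\sigma$-algebra of $E$ modulo $\Lambda$: the ratios of the $x_t$ determine $s$, and a non-zero $x_t$ then determines $u$. By uniqueness, the indicator of a non-trivial invariant set gives a stationary component that is not of the form $cX+b$.
\end{proof}

\begin{example}[Moving averages]
Here $\widetilde\phi_t(s,u)=(s+t,u)$. So the stationary components of a resolvable moving average are, up to additive constants, the (compensated) moving averages with the same kernel whose noise has L\'evy measure $p(u)c_\alpha|u|^{-1-\alpha}\d u$, $0\le p\le1$. Constant $p$ gives the S$\alpha$S components found in \cite{WSR}.
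\end{example}

\begin{corollary}\label{cor:prime}
For each $\alpha\in(0,2)$ there is a non-zero stationary S$\alpha$S sequence $X$ with the following property. If $X\eqd Y+Z$ for independent stationary sequences $Y$ and $Z$, then $Y\eqd cX+b$ for some constants $c$ and $b$.
\end{corollary}

\begin{proof}
Let $S=\{0,1,2,3\}^{\mathbb N}$, and let $\mu$ be the product measure with marginals $(1,1,2,3)/7$. Let $\phi$ be the odometer, that is, addition of one with carry. Put
\[
(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(-1,1,2^{1/\alpha},3^{1/\alpha}),\qquad\kappa(s)=\prod_i\gamma_{(\phi s)_i}/\gamma_{s_i}.
\]
Almost everywhere, only finitely many factors differ from $1$, and $|\kappa|^\alpha=\d\mu\circ\phi/\d\mu$. So $Ug=\kappa\cdot g\circ\phi$ is an invertible isometry of $L^\alpha(\mu)$, and $f_t=U^tf_0$ has the form \eqref{eq:flow}.

\emph{The extended flow is ergodic.} Off a countable set, two sequences lie on the same orbit exactly when they differ in finitely many places. Hence a bounded invariant $p$ satisfies $p(s',u\prod_i\gamma_{s'_i}/\gamma_{s_i})=p(s,u)$ for almost all $(s,u)$ and all such $s'$. For almost every $u$, the function $p(\cdot,u)$ is then invariant under finite permutations. By the Hewitt--Savage law, $p$ depends only on $u$. It is invariant under multiplication of $u$ by $-1$, $2^{1/\alpha}$ and $3^{1/\alpha}$. These generate a dense subgroup of $\R\setminus\{0\}$, so $p$ is constant.

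\emph{The isometry has a cyclic vector.} Let $[g]$ be the closed span of $\{U^tg\}_{t\in\Z}$, and let $e_n$ be the indicator of $\{s_1=\dots=s_n=3\}$. The functions $U^ke_n$, $0\le k<4^n$, are non-zero multiples of the indicators of all the cylinders of length $n$. So every function of the first $n$ coordinates is $g=Q(U)e_n$ for a real polynomial $Q$. After an arbitrarily small perturbation, $Q$ has no zero on the unit circle. The Laurent coefficients of $1/Q$ then decay exponentially, so $e_n\in[g]$, and $[g]$ contains all functions of the first $n$ coordinates.

It follows that for each cylinder indicator $e$ and each $m$, the open set $\{g:\operatorname{dist}(e,[g])<1/m\}$ is dense in $L^\alpha(\mu)$. Baire's theorem gives $f_0$ with $[f_0]=L^\alpha(\mu)$. The corresponding process is resolvable by Corollary~\ref{cor:classes}(a), and Theorem~\ref{thm:stat}(ii) applies.
\end{proof}

\section{Components That Are Not Infinitely Divisible}\label{sec:non}

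We begin with an elementary observation. Let $P$ and $\eta$ be probability laws on $\R^T$ with
\begin{equation}\label{eq:dom}
P*\eta\le CP\quad\text{for some }C<\infty .
\end{equation}
Then $P*\eta^{*k}\le C^kP$ for all $k$. For small $\varepsilon>0$, the term $k=0$ thus dominates the rest in each of the series
\[
(1+\varepsilon)\sum_{k\ge0}(-\varepsilon)^kP*\eta^{*k},\qquad e^\varepsilon\sum_{k\ge0}\frac{(-\varepsilon)^k}{k!}P*\eta^{*k},
\]
and both are probability laws. Consequently $(\delta_0+\varepsilon\eta)/(1+\varepsilon)$ is a convolution factor of $P$, and so is the compound Poisson law with L\'evy measure $\varepsilon\eta$. To establish \eqref{eq:dom}, we move Poisson points at a controlled cost in density.

\begin{lemma}\label{lem:move}
Let $\Gamma=(\Gamma_i)_{i\ge1}$ be the arrival times of a unit rate Poisson process. For each $a\ge0$ there is a sequence $\Gamma^*$, measurable in $(a,\Gamma)$, such that $0<\Gamma_i^*\le\Gamma_i$,
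\[
\sum_i\big((\Gamma_i^*)^{-1/\alpha}-\Gamma_i^{-1/\alpha}\big)=a\qquad\text{and}\qquad\law(\Gamma^*)\le e^{K_0a}\law(\Gamma).
\]
The constant $K_0$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Condition on the differences $\Delta_i=\Gamma_i-\Gamma_1$, which are independent of the exponential variable $y=\Gamma_1$. Put $\beta=1+1/\alpha$ and $h(r)=\alpha^{-1}\sum_i(r+\Delta_i)^{-\beta}$. This function is finite and continuous on $(0,\infty)$, and $h(r)\ge\alpha^{-1}r^{-\beta}$. Define $y^*\in(0,y]$ by $\int_{y^*}^yh=a$, and set $\Gamma_i^*=y^*+\Delta_i$. The required identity holds by construction.

The map $y\mapsto y^*$ is increasing, and $\d y/\d y^*=h(y^*)/h(y)\le(y/y^*)^\beta$. On the range of this map, the density of $y^*$ relative to the exponential law is therefore at most
\[
e^{y^*-y}(y/y^*)^\beta=\exp\int_{y^*}^y\Big(\frac\beta r-1\Big)\d r\le\exp(\alpha\beta^\beta a),
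\]
because $\beta/r-1\le(\beta/r)^\beta\le\alpha\beta^\beta h(r)$.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $C_j\subset S$ be countably many disjoint sets of finite positive measure, and let $w_j\ge\mu(C_j)^{-1/\alpha}$. Let $y_j\in\R^T$ satisfy $\sup_j|y_j(t)|/w_j<\infty$ for each $t$. For a real sequence $a$, write $\|a\|=\sum_jw_j|a_j|$ and $y(a)=\sum_ja_jy_j$. Suppose that
\[
f_\cdot(s)=y_j-y(\epsilon(s)),\qquad\|\epsilon(s)\|\le w_j/2,\qquad s\in C_j,
\]
for a measurable sequence-valued function $\epsilon$. Then, for a constant $K=K(\alpha)$,
\[
\law(X+y(a))\le e^{K\|a\|}\law(X)\qquad\text{whenever }\|a\|<\infty .
\]
\end{proposition}

\begin{proof}
Put $\lambda_n=1/(n(n+1))$ and fix $L$. Realize $X$ as the sum of independent S$\alpha$S processes $X^{n,j}$, $n\le L$, and an independent remainder, where $X^{n,j}$ has spectral functions $f_t$ and control measure $\lambda_n\mu|_{C_j}$. Each $f_t$ is bounded on $C_j$. By the LePage representation \cite[Theorem 1.4.5]{ST}, applied to a difference of two independent series, we may take
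\[
X^{n,j}_t=c\,(\lambda_n\mu(C_j))^{1/\alpha}\sum_i\big(\Gamma_i^{-1/\alpha}f_t(s_i)-(\Gamma_i')^{-1/\alpha}f_t(s_i')\big).
\]
Here $c=c(\alpha)>0$, the sequences $\Gamma,\Gamma'$ are Poisson arrival times, and the $s_i,s_i'$ have law $\mu|_{C_j}/\mu(C_j)$. All these are independent, with fresh copies for each $(n,j)$. Let $\omega_n$ denote all the data at level $n$.

We modify the levels in turn, starting from $a^{(1)}=a$. Suppose that $a^{(n)}$ is a function of $\omega_1,\dots,\omega_{n-1}$ with $\|a^{(n)}\|\le2^{1-n}\|a\|$. In cell $(n,j)$, apply Lemma~\ref{lem:move} with parameter $|a_j^{(n)}|/(c(\lambda_n\mu(C_j))^{1/\alpha})$, to $\Gamma$ if $a_j^{(n)}\ge0$ and to $\Gamma'$ otherwise. This adds $\int f_t\,\d m_{n,j}$ to $X_t^{n,j}$, where $m_{n,j}$ is a measure of constant sign on $C_j$ with total mass $a_j^{(n)}$. Set
\[
a^{(n+1)}=\sum_j\int\epsilon\,\d m_{n,j}.
\]
Then $\|a^{(n+1)}\|\le\|a^{(n)}\|/2$, and the total change at level $n$ is $y(a^{(n)})-y(a^{(n+1)})$.

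Given $\omega_1,\dots,\omega_{n-1}$, the law of the modified $\omega_n$ is at most $\exp(K_0c^{-1}\lambda_n^{-1/\alpha}2^{1-n}\|a\|)$ times the law of $\omega_n$. Multiplying these bounds, we obtain
\[
\law\big(X+y(a)-y(a^{(L+1)})\big)\le e^{K\|a\|}\law(X),\qquad K=K_0c^{-1}\sum_{n\ge1}\lambda_n^{-1/\alpha}2^{1-n}.
\]
Each coordinate of $y(a^{(L+1)})$ is bounded by a non-random multiple of $2^{-L}$. As $L\to\infty$, the inequality passes to the limit on finite-dimensional distributions, and hence holds on the product $\sigma$-algebra.
\end{proof}

In particular we recover the classical failure of Cram\'er's theorem for stable laws, in the form needed in Section~\ref{sec:res}.

\begin{corollary}\label{cor:fd}
If $X$ has a finite-dimensional part, then it has a component with exactly two possible paths. Such a component is not ID.
\end{corollary}

\begin{proof}
On a set of positive measure, write $f_t=\sum_{j\le r}y_j(t)h_j$, where $h_1,\dots,h_r$ is a basis of the span of the restrictions. Full support gives $r\ge1$, and every $y_j$ is non-zero. The essential range of $h=(h_1,\dots,h_r)$ spans $\R^r$. After a change of basis it contains the unit vectors $e_j$. Choose sets $C_j\subset\{\|h-e_j\|_{\ell^1}<1/2\}$ of finite positive measure, and take all $w_j$ equal to one large constant. Proposition~\ref{prop:shift} gives \eqref{eq:dom} for $P=\law(X)$ and $\eta=\delta_{y_1}$.
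\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}(ii)]
After rescaling, $\hat f$ is supported in $[-1,1]^d$. We use the continuous version of $f$, which is bounded and square integrable. Take an even $\hat\varphi\in C_c^\infty(\R^d)$ with $\hat\varphi\ge0$, $\hat\varphi=1$ on $[-1,1]^d$ and $\sum_{m\in\Z^d}\hat\varphi(\cdot+2\pi m)=1$. Then $\varphi(k)=\ind_{\{k=0\}}$ on $\Z^d$. Poisson summation gives $\sum_k\varphi(s-k)e^{i\xi\cdot k}=e^{i\xi\cdot s}$ for $\xi\in[-1,1]^d$, and hence
\begin{equation}\label{eq:sampling}
f(\cdot+s)=\sum_{k\in\Z^d}\varphi(s-k)\,y_k,\qquad y_k:=f(\cdot+k).
\end{equation}

Let $\gamma(s)=c(1+|j|)^{-d-1}$ for $s\in Q_j$, with $c$ chosen so that $\sum_{l\in\Z^d}\gamma(s-l)=1$. Let $X^{[l]}$ be independent S$\alpha$S processes with spectral functions $f(t+\cdot)$ and control measures $\gamma(s-l)\,\d s$. Their sum has the law of $X$.

Put $\rho=(d+1)/\alpha$. Since $\varphi$ is a Schwartz function, there is $\delta\in(0,1)$ such that
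\[
\sum_k(1+|k|)^\rho\,|\varphi(k+s)-\varphi(k)|\le\tfrac12,\qquad s\in[0,\delta]^d .
\]
By \eqref{eq:sampling} and the inequality $1+|k|\le(1+|j|)(1+|k-j|)$, Proposition~\ref{prop:shift} applies to $X^{[0]}$ with
\[
C_j=j+[0,\delta]^d,\qquad w_j=(c\delta^d)^{-1/\alpha}(1+|j|)^\rho .
\]
The coefficient sequence in \eqref{eq:sampling} has bounded norm for $s\in Q_0$. Thus
\[
\law\big(X^{[0]}+f(\cdot+s)\big)\le C\law(X^{[0]}),\qquad s\in Q_0 .
\]
Taking $s=0$ gives a component with the two paths $0$ and $f$.

Averaging over $s\in Q_0$ instead gives \eqref{eq:dom} with $\eta$ the law of $f(\cdot+s)$ for $s$ uniform on $Q_0$. Write $f_\theta=\sum_t\theta_tf(t+\cdot)$. By translation, there is one $\varepsilon>0$ such that, for every $l$,
\[
\E e^{i\ip{X^{[l]}}}\exp\Big(-\varepsilon\int_{Q_l}(e^{if_\theta}-1-if_\theta)\,\d s\Big)
\]
is a characteristic function; the linear term is only a shift. The product over $l$ converges to
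\[
\E e^{i\ip X}\exp\Big(-\varepsilon\int_{\R^d}(e^{if_\theta}-1-if_\theta)\,\d s\Big).
\]
This is continuous in $\theta$ and translation invariant, so it is the characteristic function of a stationary process $Z$. Hence $X\eqd\Pi+Z$, where $\Pi$ is an independent compensated Poisson shot noise with rate $\varepsilon$ and kernel $f$.

Suppose that $Z$ were ID. Then $\Pi\eqd X^p+b$ by Theorem~\ref{thm:main}(iii). Restricted to rational times, $\Pi$ has a non-zero L\'evy measure carried by $\{y:\sup_t|y_t|=\|f\|_\infty\}$. The L\'evy measure of $X^p$ gives this set mass at most $\Lambda\{|u|=1\}=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:notsuff}
In Theorem~\ref{thm:MA}(ii), the translates of $f$ are linearly independent and real analytic. They therefore stay independent on every set of positive measure. So $X$ has no finite-dimensional part, and the converse of Corollary~\ref{cor:fd} is false.
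\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that a count determined by $X$ splits between any two complementary components. This gives generating functions that are entire, although $X$ has heavy tails. We then factor them as in Raikov's proof. Write $N(g)=\int g\,\d N$ and $\Z_+=\{0,1,2,\dots\}$.

\begin{lemma}\label{lem:split}
Let $g:E\to\Z_+$ be measurable with $\Lambda\{g>0\}<\infty$, and suppose that $N(g)$ is determined by $X$. Put $\tilde g(s,u)=g(s,2^{-1/\alpha}u)$. Then $N(\tilde g)=\Theta(X)$ almost surely, for a measurable $\Theta:\R^T\to\Z_+$. Moreover, if $Y$ and $Z$ are independent and $Y+Z\eqd X$, there are measurable $a,a':\R^T\to\Z_+$ such that
\[
\Theta(Y+Z)=a(Y)+a'(Z)\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Let $(N',X')$ be an independent copy of $(N,X)$. The image of $N+N'$ under $(s,u)\mapsto(s,2^{-1/\alpha}u)$ has the law of $N$, and it generates the process $2^{-1/\alpha}(X+X')$. Hence, for some measurable $\Psi$,
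\[
N(\tilde g)+N'(\tilde g)=\Psi(X+X')\quad\text{almost surely.}
\]
By Fubini's theorem we may freeze $N'$ at a typical value, which shows that $N(\tilde g)=\Theta(X)$. Thus $\Theta(X)+\Theta(X')=\Psi(X+X')$ almost surely, and this identity holds for any two independent copies of $X$.

Let $(Y',Z')$ be an independent copy of $(Y,Z)$. Both $(Y+Z,\,Y'+Z')$ and $(Y+Z',\,Y'+Z)$ are pairs of independent copies of $X$, and the two pairs have the same sum. Therefore
\[
\Theta(Y+Z)+\Theta(Y'+Z')=\Theta(Y+Z')+\Theta(Y'+Z)\quad\text{almost surely.}
\]
Freezing $(Y',Z')$ gives $\Theta(Y+Z)=a(Y)+a'(Z)$, with $a$ and $a'$ integer-valued and bounded below. By independence, the essential infima of $a(Y)$ and $a'(Z)$ add up to that of $N(\tilde g)$, which is $0$. Subtracting them makes both terms non-negative.
\end{proof}

Resolvability is the case $q=1$ of the next proposition. The range $[q,2q)$ is modeled on Ostrovskii's theorem quoted in the introduction.

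\begin{proposition}\label{prop:ID}
Let $q\ge1$ be an integer. Let $g_1,g_2,\dots:E\to\Z_+$ be measurable, with $\Lambda\{g_m>0\}<\infty$ and $q\le\sum_mg_m<2q$. If each $N(g_m)$ is determined by $X$, then every component of $X$ is ID.
\end{proposition}

\begin{proof}
Let $Y+Z\eqd X$, with $Y$ and $Z$ independent. Replace each $g_m$ by $\tilde g_m$, and let $a_m,a_m'$ be given by Lemma~\ref{lem:split}. Fix a finite set $I\subset T$ and let $\theta$ range over $\R^I$. A multi-index $\kappa$ is a finitely supported sequence in $\Z_+$. We write $|\kappa|$ for its sum and $\kappa|_l$ for its first $l$ terms, padded with zeros. Put $g=(g_1,g_2,\dots)$, $B_l=\{g|_l\ne0\}$ and $\lambda_\kappa=\Lambda\{g=\kappa\}$. Then $\Lambda(B_l)<\infty$ and $B_l\uparrow E$.

\emph{Step 1: factorization.} For $z\in\C^l$, let
\[
F_l(z,\theta)=\E\Big[e^{i\ip Y}\prod_{m\le l}z_m^{a_m(Y)}\Big],
\]
and define $F_l'$ in the same way from $Z$ and the $a_m'$. With $R=\max(1,|z_1|,\dots,|z_l|)$, we have
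\[
|F_l(z,\theta)|\le\E R^{N(g_1+\dots+g_l)}\le\exp\big(\Lambda(B_l)R^{2q-1}\big).
\]
The same bound holds for $F_l'$, and both functions are entire in $z$. By Lemma~\ref{lem:split} and the exponential formula for Poisson processes,
\begin{equation}\label{eq:product}
F_l(z,\theta)F_l'(z,\theta)=\E e^{i\ip X}\,\exp\int_{B_l}(z^{g|_l}-1)e^{i\ip x}\,\d\Lambda .
\end{equation}
Hence $F_l(\cdot,\theta)$ has no zeros. By the Borel--Carath\'eodory inequality on complex lines, its logarithm is a polynomial of degree less than $2q$. We write
\begin{equation}\label{eq:log}
\frac{F_l(z,\theta)}{F_l(0,\theta)}=\exp\Big(\sum_{0<|\kappa|<2q}v^l_\kappa(\theta)z^\kappa\Big)=\sum_\kappa A_\kappa^l(\theta)z^\kappa,
\end{equation}
with $\kappa\in\Z_+^l$. All coefficients are continuous in $\theta$.

Let $\varphi_l(\theta)=F_l(0,\theta)/F_l(0,0)$. This is the characteristic function of $Y$ conditioned on $a_1(Y)=\dots=a_l(Y)=0$. The analogous function for $Z$ has modulus at most one, so \eqref{eq:product} at $z=0$ gives
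\begin{equation}\label{eq:one}
|\varphi_l(\theta)|\ge\exp\Big(-\int_{E\setminus B_l}(1-\cos\ip x)\,\d\Lambda\Big)\longrightarrow1\qquad(l\to\infty).
\end{equation}

\emph{Step 2: the coefficients for large $l$.} Fix $\kappa$ with $0<|\kappa|<2q$. By the definition of $F_l$, the function $\varphi_lA_\kappa^l$ is the Fourier transform of a finite positive measure. So $|\varphi_l|^2A_\kappa^l$ is positive definite, and $|\varphi_lA_\kappa^l|\le A_\kappa^l(0)$.

At $\theta=0$, both factors in \eqref{eq:product} have non-negative Taylor coefficients. Hence $A_\kappa^l(0)$ is at most the coefficient of $z^\kappa$ in $\exp\int_{B_l}z^{g|_l}\,\d\Lambda$. For $\kappa'\ne0$ we have $\Lambda\{g|_l=\kappa'\}\to\lambda_{\kappa'}$, and $\lambda_{\kappa'}=0$ when $|\kappa'|<q$. Whenever $\kappa$ is a sum of two or more non-zero multi-indices, one of them has size less than $q$. It follows that
\[
\limsup_{l\to\infty}A_\kappa^l(0)\le\lambda_\kappa .
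\]
By \eqref{eq:one}, $A^l_\kappa(\theta)$ is therefore bounded in $l$, and it tends to $0$ if $|\kappa|<q$. By \eqref{eq:log}, $v_\kappa^l-A_\kappa^l$ is a fixed linear combination of products of two or more coefficients $A^l_{\kappa'}$, whose indices are non-zero and add up to $\kappa$. Each product tends to $0$. Thus
\begin{equation}\label{eq:close}
v_\kappa^l(\theta)-|\varphi_l(\theta)|^2A_\kappa^l(\theta)\longrightarrow0 .
\end{equation}

\emph{Step 3: every $v^l_\kappa$ is positive definite.} In this step all multi-indices have size in $(0,2q)$. We prove by downward induction on $|\kappa|$ that the limit $v_\kappa=\lim_lv_\kappa^l$ exists, is positive definite with $v_\kappa(0)\le\lambda_\kappa$, and satisfies
\begin{equation}\label{eq:sum}
v_\kappa^l=\sum_{\kappa':\ \kappa'|_l=\kappa}v_{\kappa'}\qquad\text{whenever }\kappa\in\Z_+^l .
\end{equation}
Let $L>l$. Setting $z_{l+1}=\dots=z_L=1$ in $F_L$ gives $F_l$. So $v_\kappa^l$ is the sum of the $v^L_{\kappa'}$ over all $\kappa'\in\Z_+^L$ with $\kappa'|_l=\kappa$. Each such $\kappa'$ other than $\kappa$ has larger size, and there is none when $|\kappa|=2q-1$. The induction hypothesis therefore gives
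\[
v_\kappa^l=v_\kappa^L+\sum_{\kappa':\ \kappa'|_l=\kappa,\ \kappa'|_L\ne\kappa}v_{\kappa'} .
\]
The series is dominated by $\sum_{\kappa'|_l=\kappa}\lambda_{\kappa'}\le\Lambda(B_l)$. Letting $L\to\infty$ shows that $v_\kappa$ exists and that \eqref{eq:sum} holds. By Step 2 and \eqref{eq:close}, $v_\kappa$ is a pointwise limit of positive definite functions and $v_\kappa(0)\le\lambda_\kappa$. This completes the induction, and \eqref{eq:sum} proves the claim.

\emph{Step 4: conclusion.} Take $z=(1,\dots,1)$ in \eqref{eq:log}, and divide by the same identity at $\theta=0$. This gives
\[
\E e^{i\ip Y}=\varphi_l(\theta)\,\exp\sum_\kappa\big(v_\kappa^l(\theta)-v_\kappa^l(0)\big).
\]
By Step 3 and Bochner's theorem, the second factor is a compound Poisson characteristic function. By \eqref{eq:one}, the laws with characteristic functions $\varphi_l$ converge to $\delta_0$ after centering at their coordinatewise medians. So $(Y_t)_{t\in I}$ is a weak limit of shifted compound Poisson vectors, and it is ID.
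\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The `if' part of (i) follows by multiplying the characteristic functions \eqref{eq:Xp}. For the rest we may assume that all $X^{(k)}$ are ID. This is the hypothesis in (iii), and for resolvable $X$ it follows from Proposition~\ref{prop:ID} with $g_m=\ind_{A_m}$.

Let $Y=X^{(k)}$. For finite $I\subset T$, the L\'evy measure $\nu_I$ of $(X_t)_{t\in I}$ is the image of $\Lambda$ under $x_I=(x_t)_{t\in I}$, restricted to $\R^I\setminus\{0\}$. L\'evy--Khintchine triplets add under convolution. So $(Y_t)_{t\in I}$ has no Gaussian part, and its L\'evy measure $\nu_I^Y$ is at most $\nu_I$.

Let $K_I$ be the set of $p\in L^\infty(\Lambda)$ with $0\le p\le1$ such that
\begin{equation}\label{eq:levy}
\int_{\{x_I\in B\}}p\,\d\Lambda=\nu_I^Y(B)
\end{equation}
for all Borel sets $B\subset\R^I$ bounded away from $0$. This set is weak$^*$ compact, and it is non-empty by the Radon--Nikodym theorem. Also $K_{I'}\subset K_I$ when $I\subset I'$. Hence some $p$ belongs to every $K_I$. The truncation in \eqref{eq:Xp} acts coordinatewise, so the drifts are consistent, and $Y\eqd X^p+b$ for some $b\in\R^T$.

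By full support, countably many of the sets $\{|x_t|>\varepsilon\}$ cover $E$ modulo $\Lambda$. Thus $\Lambda$ is $\sigma$-finite on $\calG$, and we may replace $p$ by its conditional expectation given $\calG$. On each of these sets, \eqref{eq:levy} determines the finite measure $p\Lambda$ on an algebra that generates $\calG$. So the law of $X^p+b$ determines a bounded $\calG$-measurable $p$, and then $b$. Applying this to $X\eqd X^{\sum p_k}+\sum b_k$ gives $\sum p_k=1$ and $\sum b_k=0$.

Finally, suppose that $Y$ is S$\alpha$S. Its L\'evy measures are symmetric and homogeneous of degree $-\alpha$. Hence, for each $c\ne0$, the $\calG$-measurable function $p(s,cu)$ also satisfies \eqref{eq:levy}, and so equals $p$ almost everywhere. By Fubini's theorem, $p$ is a function of $s$ alone. For any such $p$, the process $X^p$ is S$\alpha$S with spectral functions $p^{1/\alpha}f_t$, and $X^p+b$ is symmetric only if $b=0$. This proves both directions of the last assertion of (ii).
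\end{proof}

\begin{example}[Resolvability is not necessary]\label{ex:notnec}
Let $T=[0,1]$. Let $S$ be the disjoint union of $([0,1]\times[1,2])^r$ for $r=2,3$, with Lebesgue measure, and put
\[
f_t\big((\tau_i,y_i)_{i\le r}\big)=\sum_{i\le r}y_i\ind_{\{\tau_i\le t\}} .
\]
Then $X$ is a sum of five dependent S$\alpha$S L\'evy motions. It has a c\`adl\`ag version, in which each point of $N$ produces two or three jumps $uy_i$, all at distinct times. For $m\in\Z$, let $g_m$ be the number of indices $i$ with $2^m<|uy_i|\le2^{m+1}$. Each $N(g_m)$ is determined by $X$. By Proposition~\ref{prop:ID} with $q=2$, all components of $X$ are ID.

Suppose that $X$ were resolvable, so that $N(A_1\cup\dots\cup A_m)=\Theta_m(X)$ in some representation. Restrict to a countable dense set of times containing all those on which the $\Theta_m$ depend. Let $\nu$ be the L\'evy measure of the restricted process; it does not depend on the representation. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, for $\nu^{*k}$-almost every $y$,
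\[
\Theta_m(X+y)-\Theta_m(X)\longrightarrow k\quad\text{almost surely as }m\to\infty .
\]
So $\nu^{*2}$ and $\nu^{*3}$ would be mutually singular. But six jumps can arise from two triples or from three pairs. Both measures therefore dominate a positive Lebesgue density on the step functions with six jumps of sizes in $(1,2)$. This is a contradiction.
\end{example}

\end{document}
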